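# A Complete Classification of Exceptional Configurations in Quantum Walk Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** For some arrangements of marked vertices, search by Szegedy's quantum walk never changes the probability of measuring any vertex. The known examples of these exceptional configurations evolve by sign flips, and they include all configurations on the cycle and marked diagonals on the grid. We determine every exceptional configuration on every connected weighted graph. The walk evolves by sign flips if and only if each connected component of unmarked vertices reduces to a cycle. Exactly one further family keeps the distribution fixed, and in it the amplitudes change in magnitude. Using this classification, we find all exceptional configurations on the two-dimensional grid, and we prove that sampling solves any exceptional configuration with at most $\sqrt{6\,HT+1}$ expected samples, where $HT$ is the classical hitting time. This bound is tight.

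**Keywords:** Quantum walk · Spatial search · Exceptional configuration · Markov chain · Hitting time

## 1 Introduction

A random walk can search a graph by moving along its edges until it meets a marked vertex, and the expected number of steps it needs is the *hitting time*. Szegedy [1] turned this procedure into a quantum walk that detects marked vertices in roughly the square root of the hitting time. Closely related coined walks find a single marked vertex quickly on the hypercube [2] and on grids [3]. By modifying Szegedy's walk, Krovi *et al.* [4] obtained a quadratic speedup for finding a single marked vertex on any graph. Ambainis *et al.* [5] extended this to any number of marked vertices, up to logarithmic factors.

The unmodified walk can fail to build up any probability at the marked vertices. Ambainis and Rivosh [6] discovered that when a diagonal of the two-dimensional (2D) grid is marked, the amplitudes merely change sign, so a measurement is no better than a guess. Santos and Portugal [7] found the same behavior for a cluster of marked vertices on the cycle. Wong and Santos [8] proved it for every configuration on the cycle, and hence for every search problem that reduces to the cycle. They asked whether any other configurations evolve by sign flips.

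Later work added examples. Li and Shang [9] treated translated diagonals and certain pairs of parallel diagonals, and they introduced a weaker notion in which only the total success probability is constant. Other coins have been proposed for searching such configurations [9, 10]. With a different oracle, adjacent marked vertices can obstruct the search through stationary states [11], which Prūsis, Vihrovs, and Wong characterized [12]. Equitable partitions have been used to reduce search problems to smaller ones [13], and Mohan and Zhan [14] studied the time-averaged behavior of the coined walk with marked vertices. To our knowledge, no necessary and sufficient condition for a configuration to be exceptional has been given, even on the 2D grid.

In this paper, we give such a condition for all connected weighted graphs, or equivalently, for all finite irreducible reversible Markov chains. We call a configuration *exceptional* if the measured distribution over the vertices never changes, without assuming anything about the amplitudes. We prove that sign flips occur exactly when each component of unmarked vertices reduces to a cycle, which answers the question of Wong and Santos. We also find a new family of exceptional configurations that do not evolve by sign flips, and we prove that there are no others. We then derive a tight relation between sampling and the hitting time for all exceptional configurations. We end by specializing the classification to regular graphs and the 2D grid.

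## 2 Quantum Walk on Weighted Graphs

Consider a finite connected graph with symmetric weights $w_{xy}\ge 0$, where $x$ and $y$ are adjacent when $w_{xy}>0$. Loops are allowed. Let $w(x)=\sum_y w_{xy}$ and $\Omega=\sum_x w(x)$. The classical random walk has transition probabilities $P_{xy}=w_{xy}/w(x)$ and stationary distribution $\pi(x)=w(x)/\Omega$. Sets in place of vertices denote sums, as in $P(x,A)$, $w(A)$, and $w(A,B)$. The set $M$ of marked vertices is nonempty, and $\mu$ always denotes a marked vertex.

Szegedy's walk takes place on the ordered pairs $(x,y)$ of adjacent vertices, which we call *arcs*. We write its state as

$$
\sum_{x,y}\sqrt{w_{xy}/\Omega}\;c(x,y)\,|x,y\rangle ,
$$

and we call $c(x,y)$ the amplitude at $x$ from $y$. The initial state has $c_0(x,y)=1$ on every arc. On an unweighted graph, this is the usual uniform superposition over the arcs.

The search operator is $W'=R_b'R_a'$, where $R_b'=SR_a'S$ and $S$ swaps the two registers. The reflection $R_a'$ is about the span of the states $|x\rangle\sum_y\sqrt{P_{xy}}\,|y\rangle$ for unmarked $x$ and the states $|\mu,\mu\rangle$ for marked $\mu$. As observed in [8], it inverts the amplitudes at an unmarked vertex about their average, and it negates those at a marked vertex. So define

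$$
\bar c(x)=\sum_y P_{xy}\,c(x,y)\quad(x\notin M),\qquad \bar c(\mu)=0,
$$

and let $R$ replace $c(x,y)$ by $2\bar c(x)-c(x,y)$. Then $W'=T^2$ with $T=SR$, and $T$ is one step of the equivalent coined walk [15]. (The operators $R$ and $R_a'$ differ by a sign on a loop at a marked vertex, but this sign cancels in $W'$.) The amplitudes $c_t=T^tc_0$ are real and obey

$$
c_{t+1}(y,x)=2\bar c_t(x)-c_t(x,y). \tag{1}
$$

Measuring the first register gives vertex $x$ with probability $\pi(x)e_t(x)$, where

$$
e_t(x)=\sum_y P_{xy}\,c_t(x,y)^2 .
$$

Thus $M$ is exceptional when $e_t(x)=1$ for all $x$ and all even $t\ge 0$. The walk *evolves by sign flips* when, more strongly, $c_t=\pm1$ on every arc at these times.

The odd times then follow automatically. Since $W'$ is a finite-dimensional unitary, there are integers $n_j\to\infty$ with $(W')^{n_j}\to I$, a standard recurrence property of quantum walks [16]. For an exceptional configuration, this gives $e_t=\lim_j e_{t+2n_j}=1$ for negative even $t$ as well. Next, $Sc_0=c_0$ and $RTR=T^{-1}$ imply

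$$
c_{-1-t}=T^{-t}Rc_0=Rc_t .
$$

Since $R$ preserves the probability at each vertex, $e_{-1-t}=e_t$. So *$M$ is exceptional if and only if $e_t=1$ for every $t$*, and Szegedy's walk and the coined walk have the same exceptional configurations.

Finally, a *component* means a connected component $C$ of the graph with $M$ deleted. By (1), a marked vertex sends each amplitude back where it came from. The arcs with at least one end in $C$ therefore evolve independently of all others, and the arcs between marked vertices only change sign.

## 3 Search with Exceptional Configurations

We now describe two kinds of components. For a component $C$, let the *layer* $A_d$ consist of the vertices of $C$ at distance $d$ from $M$, and put $A_0=M$. For $x\in A_d$ with $d\ge1$, we call the neighbors in $A_{d-1}$ *lower* and those in $A_{d+1}$ *upper*, and we define

$$
p(x)=P(x,A_{d-1}),\qquad \rho(x)=P(x,A_d),\qquad u(x)=2P(x,M).
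$$

Note that $u$ is positive on $A_1$ and zero on the rest of $C$. We call $x$ *straight* if $p(x)=1/2$ and $\rho(x)=0$.

The first kind of component makes precise the reduction to the cycle in [8]. For $L\ge2$ and $h=\lfloor L/2\rfloor$, we say that $C$ is **$L$-cyclic** if all vertices of $A_1,\dots,A_{h-1}$ are straight and every $x\in A_h$ satisfies

$$
p(x)=1\quad\text{for even }L,\qquad p(x)=\rho(x)=\tfrac12\quad\text{for odd }L.
$$

In other words, a classical walker's distance from $M$ behaves as it does on a cycle of $L$ vertices with one marked vertex.

A cyclic component evolves by sign flips, by the argument of [8]. When grouped by layer, the neighbors of each vertex form either one class or two classes of equal weight. If the amplitudes from each class are constant, then the inversion about the average fixes the single value or exchanges the two values. By induction, $c_t(x,y)$ depends only on the layers of $x$ and $y$, and it equals $\pm1$.

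To introduce the second kind, consider an unweighted 12-regular graph on 60 vertices, divided into five classes as in Table 1.

| Class | Size | Neighbors of each vertex | $u$ |
|---|---|---|---|
| $Z$ | 18 | 4 in $Y_0$, 6 in $Y_1$, 2 in $Y_3$ | $0$ |
| $Y_0$ | 6 | 12 in $Z$ | $0$ |
| $Y_1$ | 12 | 9 in $Z$, 3 in $M$ | $1/2$ |
| $Y_3$ | 12 | 3 in $Z$, 9 in $M$ | $3/2$ |
| $M$ | 12 | 3 in $Y_1$, 9 in $Y_3$ | |

**Table 1.** A regular graph with an exceptional configuration that does not evolve by sign flips.

Such a graph exists. To give each vertex of a $Y$ class $r$ neighbors in a class of size $s$, join its $i$th vertex to the vertices $ri,\dots,ri+r-1$ modulo $s$. The unmarked vertices form one component, because any two vertices of $Y_0$ share a neighbor.

After one application of $W'$, the twelve amplitudes at a vertex of $Z$ are $1$ (four times), $0$ (six times), and $-2$ (twice). At a marked vertex, they are $2$ (three times) and $0$ (nine times). So some amplitudes have vanished and others have doubled, yet their squares still sum to 12 at both kinds of vertices.

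This persists for all time, and it holds for a whole family. We say that a component is **hexagonal** if it is bipartite with nonempty parts $Y$ and $Z$, no vertex of $Z$ has a marked neighbor, and

$$
\sum_{y\in Y}P_{zy}\,u(y)=\sum_{y\in Y}P_{zy}\,u(y)^2=\frac12\qquad\text{for every }z\in Z. \tag{2}
$$

The name comes from the cycle of six vertices with one marked vertex, where each vertex at distance two sees the values $u=0$ and $u=1$ with equal probability. Condition (2) asks only that the first two moments agree with these.

Applying (1) with the first moment in (2) gives the amplitudes in Table 2. They satisfy $c_6=-c_0$, so the table determines the entire evolution.

| $t$ | $c_t(y,\mu)$ | $c_t(y,z)$ | $c_t(z,y)$ | $c_t(\mu,y)$ | $\bar c_t(y)$ | $\bar c_t(z)$ |
|---|---|---|---|---|---|---|
| 0 | $1$ | $1$ | $1$ | $1$ | $1$ | $1$ |
| 1 | $-1$ | $1$ | $1$ | $1$ | $1-u$ | $1$ |
| 2 | $-1$ | $1$ | $1-2u$ | $3-2u$ | $1-u$ | $0$ |
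| 3 | $2u-3$ | $2u-1$ | $1-2u$ | $3-2u$ | $u-1$ | $0$ |
| 4 | $2u-3$ | $2u-1$ | $-1$ | $1$ | $u-1$ | $-1$ |
| 5 | $-1$ | $-1$ | $-1$ | $1$ | $-1$ | $-1$ |
| 6 | $-1$ | $-1$ | $-1$ | $-1$ | $-1$ | $-1$ |

**Table 2.** Evolution of a hexagonal component, where $y\in Y$, $z\in Z$, and $u=u(y)$.

At $z\in Z$, the average of $(1-2u)^2$ is $1$ by (2), so $e_t(z)=1$ for all $t$. At $y\in Y$, we have $e_t(y)=1$ because of the identity

$$
\frac u2\,(2u-3)^2+\Big(1-\frac u2\Big)(2u-1)^2=1. \tag{3}
$$

At a marked vertex, the only amplitudes other than $\pm1$ are those equal to $3-2u$, up to sign, at times $t\equiv2,3 \pmod 6$. Since $(3-2u)^2-1=4(u-1)(u-2)$, the probabilities at the marked vertices are constant exactly when

$$
\sum_{y\notin M}w_{\mu y}\,\big(u(y)-1\big)\big(u(y)-2\big)=0\qquad\text{for every }\mu\in M. \tag{4}
$$

Cyclic components contribute nothing to this sum, since they have $u\in\{1,2\}$ on $A_1$. The graph in Table 1 satisfies both (2) and (4), so it stays in the uniform distribution forever.

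We have now proved the "if" parts of our main result.

> **Classification.** *A nonempty set of marked vertices in a connected weighted graph is exceptional if and only if every component is cyclic or hexagonal and (4) holds. The walk evolves by sign flips if and only if every component is cyclic.*

Different components may have different values of $L$, and the edges among marked vertices are arbitrary. All of the conditions can be checked by breadth-first search, with a number of arithmetic operations linear in the size of the graph.

## 4 Completeness of the Classification

Now suppose that $M$ is exceptional, and fix a component $C$. The total probability on the arcs with an end in $C$ is conserved. Since $e_t=1$ on $C$, the probability on the remaining arcs $(\mu,y)$ is conserved too:

$$
\sum_{y\in A_1}\sum_{\mu\in M}w_{\mu y}\big(c_t(\mu,y)^2-1\big)=0\qquad\text{for all }t. \tag{5}
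$$

If $C$ is a single vertex without a loop, it is 2-cyclic. Otherwise, we prove in the Appendix that either $C$ is hexagonal or $u=1$ throughout $A_1$. Here we assume the latter and show that $C$ is cyclic. The idea is to follow the wave of minus signs out to the first layer that reflects it. On the way back, each layer averages the reflected amplitudes, and averaging loses probability unless they are all equal.

Let $A_h$ be the first layer containing a vertex that is not straight. It exists because the graph is finite. Put $L=2h$ if some $x\in A_h$ has $p(x)\neq1/2$, which requires $h\ge2$. Otherwise, put $L=2h+1$.

We first find the outgoing wave. Induction on (1) shows that

$$
c_t(x,y)=1\quad\text{whenever $y$ is at distance at least $t$ from $M$.} \tag{6}
$$

Next, for adjacent $x\in A_d$ and $y\in A_{d-1}$ with $1\le d\le h$, and for $0\le t\le L-d$, we claim that

$$
c_t(y,x)=1,\qquad c_t(x,y)=\begin{cases}1,&t<d,\\-1,&t\ge d.\end{cases} \tag{7}
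$$

This also follows by induction on $t$. The amplitude $c_t(x,y)$ is sent by $y$. If $y$ is marked, it negates $c_{t-1}(y,x)=1$. If $y$ is straight, it passes on the amplitude it received from its lower neighbors. The amplitude $c_t(y,x)$ is sent by $x$. If $d<h$, then $x$ is straight and passes on the amplitude from its upper neighbors, which is $1$ because $t-1\le L-(d+1)$. If $d=h$ and $t\le h$, then (6) applies. The only remaining case is $d=h$, $t=h+1$, and $L=2h+1$. Then $\bar c_h(x)=1-2p(x)=0$, and (1) gives $c_{h+1}(y,x)=1$.

We now follow the reflected wave. For $x\in A_d$ with $1\le d\le h$, define

$$
\beta(x)=2\bar c_{L-d}(x)+1 .
$$

By (1) and (7), $c_{L-d+1}(y,x)=\beta(x)$ for every lower neighbor $y$ of $x$.

Take $x\in A_h$. If $L=2h$, then $\bar c_h(x)=1-2p(x)$. If $L=2h+1$, then $\bar c_h=0$ on all of $A_h$. So at time $h+1$, the amplitudes at $x$ are $-1$ from $A_{h-1}\cup A_h$ and $+1$ from $A_{h+1}$, and their average is $-2\rho(x)$. Thus on $A_h$,

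$$
\beta=\begin{cases}3-4p,&L=2h,\\ 1-4\rho,&L=2h+1.\end{cases} \tag{8}
$$

Now take $y\in A_d$ with $1\le d<h$. At time $L-d$, half of its weight carries the amplitude $-1$ from below, and the other half carries the amplitudes $\beta(x)$ from above. The definition of $\beta(y)$ and the condition $e_{L-d}(y)=1$ become

$$
\beta(y)=\sum_{x\in A_{d+1}}2P_{yx}\,\beta(x),\qquad 1=\sum_{x\in A_{d+1}}2P_{yx}\,\beta(x)^2 .
$$

The weights $2P_{yx}$ sum to one. Hence $|\beta(y)|\le1$, and equality forces $\beta(x)=\beta(y)$ for every upper neighbor $x$.

In particular, $|\beta|\le1$ on $A_1$ when $h\ge2$. When $h=1$, this follows from (8), since $L=3$ and $0\le\rho\le1/2$. But $c_L(\mu,y)=\beta(y)$, so (5) forces $\beta=\pm1$ on $A_1$. Applying the equality case one layer at a time, we find that $\beta=\pm1$ on $A_1,\dots,A_h$, and that $\beta$ agrees at the two ends of every edge joining consecutive layers in this range.

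By the choice of $h$ and $L$, together with (8), some vertex of $A_h$ has $\beta\ne1$, and so $\beta=-1$. Consider any such vertex. If $L$ is even, it has $p=1$, so it has only lower neighbors. If $L$ is odd, it has $p=\rho=1/2$, so it has no upper neighbors. Its neighbors in $A_h$ then have $\rho>0$, and hence $\beta=-1$. In both cases, the vertices with $\beta=-1$ form a nonempty set that is closed under adjacency in $C$. This set is all of $C$, so $C$ is $L$-cyclic.

Finally, two applications of (1) give $c_2(\mu,y)=3-2u(y)$ for every unmarked neighbor $y$ of $\mu$, so $e_2(\mu)=1$ is exactly (4). If the walk evolves by sign flips, this amplitude is $\pm1$, so $u(y)\in\{1,2\}$. The value $2$ occurs only for a 2-cyclic component, and the argument above applies to all other components. This completes the proof of the classification.

One consequence is a converse to the result of Wong and Santos: *among connected simple unweighted graphs, only paths and cycles have the property that every configuration is exceptional.* If all degrees are at most two, each inversion fixes one amplitude or exchanges two, so the walk evolves by sign flips. If a vertex $y$ has degree at least three, mark just one of its neighbors. Then $0<u(y)<1$, so the component of $y$ is not cyclic. Also, $u\le1$ throughout this component, so the two sums in (2) differ at any unmarked neighbor of $y$. Hence it is not hexagonal either.

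We note that a constant total success probability, as considered in [9], is a strictly weaker property. Take three marked vertices. Join a vertex $y$ to one of them and to three new leaves. Join a vertex $y'$ to all three marked vertices and to a new vertex carrying two new leaves. Then $u(y)=1/2$ and $u(y')=3/2$. Both components satisfy the first-moment condition in (2), so Table 2 applies. The four squared amplitudes at marked vertices are always $(1,1,1,1)$ or $(4,0,0,0)$. The success probability is therefore constant, while the distribution is not.

## 5 Hitting Times

In an exceptional configuration, each run of the walk succeeds with probability $\varepsilon=\pi(M)$, so the expected number of samples is $1/\varepsilon$. Wong and Santos [8] showed that this can be arbitrarily smaller than the hitting time

$$
HT=\sum_x\pi(x)H(x),
$$

where $H(x)$ is the expected number of classical steps from $x$ to $M$. We now show that the separation is always at least quadratic. As in their comparison, this counts samples and leaves out the cost of preparing the initial state.

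Let $C$ be $L$-cyclic, and let $b=w(C,M)$. Each layer has weight $2b$, except that the last layer has weight $b$ when $L$ is even. On $A_d$, we have $H=d(L-d)$, since this solves $H(x)=1+\sum_yP_{xy}H(y)$ with $H=0$ on $M$. Therefore

$$
w(C)=b\,(L-1),\qquad \sum_{x\in C}w(x)H(x)=b\sum_{i=1}^{L-1}i(L-i)=b\,\frac{L^3-L}{6}. \tag{9}
$$

Now let $C$ be hexagonal, with $b=w(C,M)$ and $q=u/2$. The same equations are solved by $H=8$ on $Z$ and $H=1+8(1-q)$ on $Y$. Since $w(Y)=w(Z)+b$ and $\sum_{y\in Y}w(y)(1-q(y))=w(Z)$, we get

$$
w(C)=2w(Z)+b,\qquad \sum_{x\in C}w(x)H(x)=17w(Z)+b .
$$

These are the totals that (9) gives for a 6-cyclic component with boundary weight $w(Z)/2$ together with a 2-cyclic component with boundary weight $b-w(Z)/2$. The latter weight is nonnegative. Indeed, (2) gives

$$
\sum_{Y}w\,q(1-q)=\frac{w(Z)}4,\qquad \sum_Y w\,q(1-q)^2=\frac{w(Z)}8 ,
$$

while $\sum_Y wq=b$. By the Cauchy–Schwarz inequality, $w(Z)^2/16\le b\,w(Z)/8$.

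For $L\ge2$, let $b_L$ be the total boundary weight assigned to $L$ in this way, and let $b_1=w(M,M)$. Then $w(M)=\sum_Lb_L$ and $\Omega=\sum_L Lb_L$. Regarding $L$ as a random variable with probabilities $b_L/w(M)$, we obtain

$$
\frac1\varepsilon=\mathbb E[L],\qquad HT=\frac16\left(\frac{\mathbb E[L^3]}{\mathbb E[L]}-1\right).
$$

By convexity, $\mathbb E[L^3]\ge\mathbb E[L]^3$. So every exceptional configuration satisfies

$$
\frac1\varepsilon\le\sqrt{6\,HT+1}.
$$

Equality holds when $L$ is constant, as it is for one marked vertex on the cycle or one marked diagonal on the grid. In those cases, we recover the formula $HT=(L^2-1)/6$ of [8].

## 6 Regular Graphs and the Grid

We end by applying the classification to simple unweighted graphs that are regular of degree $\Delta$. If $j(y)$ is the number of marked neighbors of $y$, then (2) reads

$$
\sum_{y\sim z}j(y)=\frac{\Delta^2}4,\qquad \sum_{y\sim z}j(y)^2=\frac{\Delta^3}8. \tag{10}
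$$

This is impossible for odd $\Delta$, and so is $u=1$. Only 2-cyclic components remain. Thus, *on a regular graph of odd degree, a configuration is exceptional if and only if no two unmarked vertices are adjacent.* This covers the periodic honeycomb lattice and the hypercubes of odd dimension.

Now consider the periodic 2D grid with $N=n\times n$ vertices, $n\ge3$. Here (10) says that the four values of $j$ sum to 4 and their squares sum to 8. The only solution is $(2,2,0,0)$. So a hexagonal component has $u=1$ on $A_1$ and is 6-cyclic, and every exceptional configuration on the grid evolves by sign flips.

Let a *diagonal* be a set of vertices $(i,j)$ on which $i+j$, or $i-j$, is constant modulo $n$. We show that *a configuration on the grid is exceptional if and only if each component is one of the following:*

1. a single vertex;
2. a set in which every vertex has exactly two marked neighbors;
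3. a set with at least one edge, in which every edge joins a vertex with two marked neighbors to a vertex with none;
4. a strip of consecutive parallel diagonals.

The first three restate the definition of $L$-cyclic for $L=2,3,4$, and a strip of $L-1$ diagonals is $L$-cyclic. It remains to prove that an $L$-cyclic component with $L\ge5$ is a strip. In such a component, each vertex of $A_1$ has two marked neighbors and two neighbors in $A_2$, and each vertex of $A_2$ has exactly two neighbors in $A_1$.

The two marked neighbors of a vertex in $A_1$ cannot be opposite. For suppose that $(0,0)\in A_1$, that $(\pm1,0)$ are marked, and that $(0,1)\in A_2$. Each of $(\pm1,1)$ is adjacent to both $M$ and $A_2$, so it lies in $A_1$. This gives $(0,1)$ three neighbors in $A_1$, a contradiction.

By symmetry, we may then assume that $(0,0)\in A_1$, that $(-1,0)$ and $(0,-1)$ are marked, and that $(1,0)$ and $(0,1)$ lie in $A_2$. As before, $(-1,1)\in A_1$. Its second marked neighbor is not $(0,1)$ and is not opposite to $(-1,0)$, so it is $(-2,1)$. The same pattern therefore repeats along the whole diagonal, and the diagonals $i+j=-1,0,1$ lie in $M$, $A_1$, and $A_2$, respectively.

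Each vertex has two neighbors on the previous diagonal and two on the next. So the definition of $L$-cyclic determines the layer of each diagonal from the layers of the two before it. By induction, the diagonal $i+j=s-1$ lies in $A_{\min(s,L-s)}$ for $0\le s\le L$, and the component is a strip.

This also identifies the sparse exceptional configurations. If $k$ vertices are marked and every component has $L\le4$, then (9) gives $N-k\le3k$. So *every exceptional configuration with $k<N/4$ contains an entire diagonal.* The threshold is sharp: for even $n$, marking the vertices whose coordinates are both even gives a 4-cyclic component with $k=N/4$ and no marked diagonal. For $n\ge5$, it follows that the single diagonals of [6, 9] are exactly the smallest exceptional configurations on the grid.

## 7 Conclusion

We have classified the configurations for which search by Szegedy's quantum walk, or by its equivalent coined walk, never changes the distribution over the vertices. Sign flips occur exactly when each unmarked component reduces to a cycle, so the mechanism of Wong and Santos, applied component by component, accounts for all of them. A fixed distribution is a weaker property, and the hexagonal components are the only additional way to achieve it. On the 2D grid, this leaves diagonal strips and three kinds of densely marked patterns. On any graph, it implies that sampling an exceptional configuration takes $O(\sqrt{HT}+1)$ expected samples.

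One open question is to characterize the configurations with a constant total success probability, which we showed form a strictly larger class. Another is whether the classification is stable, in the sense that a nearly constant distribution forces the components to be nearly cyclic or hexagonal.

## Appendix: The First Layer

Let $C$ be a component of an exceptional configuration, other than a single vertex without a loop. We assume that $u$ is not identically $1$ on $A_1$, and we prove that $C$ is hexagonal.

Write $\Gamma(x)$ for the set of unmarked neighbors of $x\in C$, which is nonempty, and $\Gamma(A)=\bigcup_{x\in A}\Gamma(x)$. For a function $f$ on $C$, define

$$
(Df)(x)=\sum_{x'\in C}P_{xx'}f(x'),\qquad \langle f\rangle=\sum_{x\in C}w(x)f(x).
$$

Then $D1=1-u/2>0$, and the symmetry of the weights gives $\langle f\,Dg\rangle=\langle g\,Df\rangle$. Put $\varphi=u+2Du-1$. For $x,x'\in C$, the first three steps of (1) are

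| $t$ | $c_t(x,\mu)$ | $c_t(x,x')$ | $c_t(\mu,x)$ | $\bar c_t(x)$ |
|---|---|---|---|---|
| 1 | $-1$ | $1$ | $1$ | $1-u(x)$ |
| 2 | $-1$ | $1-2u(x')$ | $3-2u(x)$ | $-\varphi(x)$ |
| 3 | $2u(x)-3$ | $2u(x)-1-2\varphi(x')$ | $1-2\varphi(x)$ | $u(x)-1-2(D\varphi)(x)$ |

The condition $e_2=1$ on $C$ is

$$
D(u^2-u)=0. \tag{11}
$$

**A rigidity property.** We will use the following fact twice. Suppose that at some time $t$, there is a real function $f$ on $C$ such that every $y\in A_1$ has

$$
c_t(y,\mu)=2u(y)-3,\qquad c_t(y,x)=2u(y)-1-2f(x)\quad\text{for }x\in\Gamma(y). \tag{12}
$$

*Then for each $y\in A_1$, either $f=0$ on $\Gamma(y)$, or $f=1$ on $\Gamma(y)$ and $u(y)=1$.*

To prove this, let $\sigma=2Df$. By (3), the condition $e_t=1$ becomes

$$
D(f^2)=(2u-1)\,\sigma/2\qquad\text{on }A_1. \tag{13}
$$

The Cauchy–Schwarz inequality $(Df)^2\le D1\cdot D(f^2)$ then gives

$$
\sigma^2\le(2-u)(2u-1)\,\sigma\qquad\text{on }A_1, \tag{14}
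$$

with equality at $y$ only if $f$ is constant on $\Gamma(y)$.

We show that the two sides of (14) have the same weighted sum. From (12), $\bar c_t=u-1-\sigma$ on $A_1$, so $c_{t+1}(\mu,y)=1-2\sigma(y)$. Since $w(y,M)=w(y)u(y)/2$, equation (5) at time $t+1$ says that

$$
\langle u\sigma^2\rangle=\langle u\sigma\rangle .
$$

Next, (11) implies $\langle(u^2-u)\,Dg\rangle=0$ for every $g$. Take $g=f$ and $g=f^2$, and use (13) together with the fact that $u^2-u$ vanishes outside $A_1$. This gives

$$
\langle(u^2-u)\,\sigma\rangle=0,\qquad \langle(u^2-u)(2u-1)\,\sigma\rangle=0 .
$$

Because $u(2-u)(2u-1)=u+2(u^2-u)-(2u-1)(u^2-u)$, we obtain

$$
\langle u(2-u)(2u-1)\,\sigma\rangle=\langle u\sigma\rangle=\langle u\sigma^2\rangle .
$$

So equality holds in (14) at every $y\in A_1$, and $f$ is constant on $\Gamma(y)$. By (13), this constant is $0$ or $2u(y)-1$.

If the constant is nonzero, pick $x\in\Gamma(y)$. Every neighbor $y'\in A_1$ of $x$ then has $2u(y')-1=f(x)$, so $u(y')=u(y)$. Equation (11) at $x$ now forces $u(y)=1$, and the constant is $1$. This proves the rigidity property.

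**The third step.** At $t=3$, equation (12) holds with $f=\varphi$. Let $F$ be the set of $y\in A_1$ with $\varphi=1$ on $\Gamma(y)$, so that $u=1$ on $F$. We show that $F$ is empty.

If $x\in\Gamma(F)$, then all neighbors of $x$ in $A_1$ belong to $F$. Hence $1=\varphi(x)=2P(x,M)+2P(x,A_1)-1$, which shows that $\Gamma(x)\subseteq F$. If this $x$ lies in $A_1$, then a neighbor $y\in F$ has $\varphi(y)=2(Du)(y)>0$, so $x\in F$ by the rigidity property. If $F$ were nonempty, connectedness would give $C=F\cup\Gamma(F)$ and $A_1=F$, contrary to our assumption on $u$. Therefore $\varphi=0$ on $\Gamma(A_1)$.

It follows that $A_1$ contains no edge or loop. Otherwise, let $y\in A_1$ have a neighbor in $A_1$. Each such neighbor $y'$ has $\varphi(y')=0$ and $(Du)(y')>0$, so $0<u(y')<1$. This contradicts (11) at $y$.

Thus $\Gamma(A_1)=A_2$. Combining $\varphi=0$ with (11) gives

$$
Du=D(u^2)=\tfrac12\qquad\text{on }A_2. \tag{15}
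$$

For $z\in A_2$, the Cauchy–Schwarz inequality gives $(Du)(z)^2\le p(z)\,D(u^2)(z)$. So

$$
p(z)\ge\tfrac12,\quad\text{with equality only if $u=1$ at all lower neighbors of $z$.} \tag{16}
$$

**The fourth step.** We now know that $\varphi=u-1$ on $A_1$, that $\varphi=0$ on $A_2$, and that $\varphi=-1$ on all later layers. So

$$
\bar c_3=u-1\ \text{ on }A_1,\qquad \bar c_3=-2\rho\ \text{ on }A_2,\qquad \bar c_3=1-2p\ \text{ on }A_3 .
$$

For $y\in A_1$ and $z\in A_2$, this gives

$$
c_4(y,\mu)=2u(y)-3,\qquad c_4(y,z)=2u(y)-1-4\rho(z).
$$

This is (12) with $f=2\rho$. Let $F'$ be the set of $z\in A_2$ with $\rho(z)>0$. By the rigidity property, each $z\in F'$ has $\rho(z)=1/2$, and each lower neighbor $y$ of $z$ has $u(y)=1$ and $\Gamma(y)\subseteq F'$. By (16), $z$ has no upper neighbors. Its neighbors in $A_2$ belong to $F'$. If $F'$ were nonempty, then $C=F'\cup\Gamma(F')$ and $u=1$ on $A_1$, again a contradiction. Therefore $\rho=0$ on $A_2$.

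**The fifth and sixth steps.** For $y\in A_1$, $z\in A_2$, and $x\in A_3$, we also have

$$
c_4(\mu,y)=1,\qquad c_4(z,y)=-1,\qquad c_4(z,x)=3-4p(x).
$$

Since $e_4(z)=1$, the amplitudes at $z$ from its upper neighbors, if there are any, have mean square $1$. Their total weight is $1-p(z)$. With (16), this gives

$$
-1\le\bar c_4(z)\le1-2p(z)\le0 .
$$

Now $c_5(y,\mu)=-1$, and $c_5(y,z)=2\bar c_4(z)+1$ lies in $[-1,1]$. So $e_5=1$ on $A_1$ forces $\bar c_4(z)\in\{-1,0\}$ for every $z\in A_2$. The equality cases above give two possibilities:

- We call $z$ *open* if $\bar c_4(z)=0$. Then $p(z)=1/2$, its lower neighbors have $u=1$, and its upper neighbors have $p=1/2$.
- We call $z$ *closed* if $\bar c_4(z)=-1$. Then all its amplitudes at time 4 equal $-1$, so its upper neighbors have $p=1$.

An open vertex and a closed vertex therefore share no upper neighbor. They also share no lower neighbor, as we now show. If $y\in A_1$ has no open neighbor, then $\bar c_5(y)=-1$. If it has one, then $u(y)=1$, so $-1<\bar c_5(y)\le0$, with equality on the right only when all of $\Gamma(y)$ is open. In both cases, $c_6(\mu,y)=2\bar c_5(y)+1$ lies in $[-1,1]$, and (5) forces it to be $\pm1$. So $\Gamma(y)$ is either entirely open or entirely closed.

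By assumption, some $y\in A_1$ has $u(y)\ne1$, and its unmarked neighbors must be closed. The closed vertices and their neighbors thus form a nonempty set that contains all its unmarked neighbors, so this set is $C$. Hence $C$ is bipartite with parts $Z=A_2$ and $Y=A_1\cup A_3$, and (15) is condition (2). So $C$ is hexagonal.
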